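\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\Ahat}{\widehat{\mathbb A}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}

\title{\bfseries The Higher-Dimensional Nitsche Conjecture:\\
A Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a harmonic homeomorphism carries the annulus $r<|y|<1$ of
$\R^n$, $n\ge3$, onto the annulus $R<|y|<1$. Deng, Li, Liu and Ma proved that
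\[
 R\le\frac{nr}{n-1+r^n},
\]
that $R\le nr^{n-1}/(1+(n-1)r^n)$ if the ends are exchanged, and that the
extremal maps are radial. We give a short, self-contained proof of these
results and of their extension to maps of nonzero degree.

By integrating the map over spherical caps, we construct a subharmonic
function on an annulus in $\R^{n+2}$. The bounds come from the weak maximum
principle for this function. The rigidity comes from the strong maximum
principle and Hopf's barrier. No boundary traces, annular Poisson kernels,
measurable selections or limits of measures are needed.
\end{abstract}

\section{Introduction and main results}

\subsection{The Nitsche problem}
For $0<r<1$, put
\[
 \A(r,1)=\{y\in\R^n:r<|y|<1\}.
\]
We write $y=t\omega$ with $t=|y|$ and $\omega\in\Sph$, and we call a map
harmonic if its coordinates are harmonic functions. How thin can $\A(R,1)$
be if it is the image of $\A(r,1)$ under a harmonic homeomorphism?

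For $n=2$, Nitsche \cite{Nitsche} conjectured that the answer is
$R\le 2r/(1+r^2)$. After estimates by Lyzzaik \cite{Lyzzaik}, Weitsman
\cite{Weitsman} and Kalaj \cite{Kalaj}, this was proved by Iwaniec, Kovalev
and Onninen \cite{IKO}. The analogue for $n\ge3$ was proposed by Kalaj (see
\cite[Section~1.1]{DLLM}) and proved by Deng, Li, Liu and Ma \cite{DLLM}.
The extremal maps have the radial profiles
\begin{equation}\label{eq:Hpm}
 H_+(t)=\frac{(n-1)t+r^nt^{1-n}}{n-1+r^n},\qquad
 H_-(t)=\frac{r^{n-1}\bigl((n-1)t+t^{1-n}\bigr)}{1+(n-1)r^n},
\end{equation}
and the critical radii are
\[
 R_+=H_+(r)=\frac{nr}{n-1+r^n},\qquad
 R_-=H_-(1)=\frac{nr^{n-1}}{1+(n-1)r^n}.
\]

\subsection{Earlier work}
The proof in \cite{DLLM} represents the map as the Poisson integral of its
$L^\infty$ traces. It shows, by reflecting the Green function, that the
Poisson kernels of the annulus are monotone in the angle. A Borel right
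inverse of $h/|h|$ on each sphere then defines a coupling, to which a sharp
contraction theorem for monotone kernels applies. Rigidity takes a further
analysis at the boundary. This uses the smoothness and strict monotonicity
of the normal derivatives of the kernels, weak limits of the couplings, and
a H\"older estimate for one trace.

Zhong and Kalaj \cite{ZK} proved a dual form of the contraction theorem,
phrased in terms of mean width, and applied it to harmonic maps of the ball.
We also use mean width, but we work with the differential equation in the
open annulus and never represent its solutions.

\subsection{Main results}
We reprove the following two theorems \cite[Theorems~1.1 and~1.2]{DLLM}.

\begin{theorem}[Sharp bounds]\label{thm:bounds}
Suppose $n\ge3$ and $0<r,R<1$, and let $h$ be a harmonic homeomorphism of
$\A(r,1)$ onto $\A(R,1)$. Then $R\le R_+$. If $h$ exchanges the inner and
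outer ends, then $R\le R_-<R_+$. Both $R_+$ and $R_-$ are attained.
\end{theorem}

\begin{theorem}[Critical rigidity]\label{thm:rigidity}
Let $h$ be as in Theorem~\ref{thm:bounds}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $R=R_+$, then $h(t\omega)=H_+(t)Q\omega$ for some $Q\in O(n)$.
\item If $h$ exchanges the ends and $R=R_-$, then
$h(t\omega)=H_-(t)Q\omega$ for some $Q\in O(n)$.
\end{enumerate}
\end{theorem}

Both follow from one comparison theorem. Let $\mu$ be the rotation-invariant
probability measure on $\Sph$; integrals with no stated domain are over
$\Sph$. Set
\[
 w(t)=\int\max_{p\in\Sph}x\cdot h(tp)\dd\mu(x).
\]
This is half the mean width of the image of the sphere $|y|=t$.

\begin{theorem}[Mean-width comparison]\label{thm:comparison}
Suppose $n\ge2$ and $\rho_0,\rho_1>0$, and let $h:\A(r,1)\to\R^n$ be a
harmonic map with
\begin{equation}\label{eq:boundary}
 \limsup_{|y|\downarrow r}|h(y)|\le\rho_0,\qquad
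 \limsup_{|y|\uparrow1}|h(y)|\le\rho_1.
\end{equation}
Let $H(t)=\alpha t+\beta t^{1-n}$ be determined by $H(r)=\rho_0$ and
$H(1)=\rho_1$. Then either $h(t\omega)=H(t)Q\omega$ for some $Q\in O(n)$,
or there is $c>0$, depending on $h$, such that
\begin{equation}\label{eq:gap}
 w(t)\le H(t)-c\,(t-r)(1-t),\qquad r<t<1.
\end{equation}
In both cases $w\le H$.
\end{theorem}

The inequality $w\le H$ can also be deduced from the results of
\cite{DLLM,ZK}. The linear gap in \eqref{eq:gap} is what replaces the
boundary analysis in the proof of rigidity.

\subsection{Consequences and extensions}
Theorem~\ref{thm:comparison} does not assume injectivity, so it also gives
\cite[Theorem~1.6]{DLLM}. That theorem is stated for bounded maps with
$L^2$ limits of the modulus; $L^1$ limits are enough.

\begin{theorem}[Nonzero-degree maps]\label{thm:degree}
Suppose $n\ge2$ and $0<r,R<1$. Let $h:\A(r,1)\to\R^n$ be harmonic, with
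$|h|\ge R$, and let $h/|h|$ have nonzero degree on some sphere $|y|=t$.
Assume that $|h(t\,\cdot)|$ converges in $L^1(\mu)$ to a constant $\rho_0$
as $t\downarrow r$ and to a constant $\rho_1$ as $t\uparrow1$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $(\rho_0,\rho_1)=(R,1)$, then $R\le R_+$, with equality exactly
for the maps $H_+(t)Q\omega$, $Q\in O(n)$.
\item If $(\rho_0,\rho_1)=(1,R)$, then $R\le R_-$, with equality exactly
for the maps $H_-(t)Q\omega$, $Q\in O(n)$.
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}
The function $H(t)/t=\alpha+\beta t^{-n}$ is the general radial harmonic
function in dimension $n+2$. This suggests a comparison in that dimension.
The integral of a harmonic function of mean zero over a spherical cap depends
on the radius of the sphere and on the opening of the cap. After
normalization, it is an axially symmetric harmonic function on $\R^{n+2}$
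in these two variables (Lemma~\ref{lem:lift}).

We apply this to $x\cdot h$, maximize over the center of the cap, and average
over $x\in\Sph$. The result is a subharmonic function $U$. It equals $w(t)/t$
on the positive axis, and it is at most $t^{-1}\max_{|y|=t}|h|$ everywhere
(Lemma~\ref{lem:cap}). Comparing $U$ with $H(t)/t$ proves
Theorem~\ref{thm:comparison}.

The ingredients have predecessors. Maximized spherical integrals go back to
Baernstein's star function \cite{Baernstein}, and the operator in
\eqref{eq:W} is the one in its higher-dimensional theory \cite{GL,BT}. We
maximize only over caps, so no rearrangement theorem is required. The passage
to dimension $n+2$ is a form of Weinstein's correspondence principle
\cite{Weinstein}. Lemma~\ref{lem:cap} is a special case of the inequalities
in \cite[Theorem~1.4]{DLLM} and \cite[Section~3]{ZK}, and our proof of it is
the convexity argument of \cite{DLLM} for the single function $(\,\cdot-s)_+$.
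The contribution here is to combine these ingredients in the function $U$ and
to obtain rigidity from it. We prove all of the lemmas below. The coupling
theorem for general kernels is neither used nor reproved.

Section~\ref{sec:radial} deals with radial maps and the ends.
Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison},
Theorems~\ref{thm:bounds} and~\ref{thm:rigidity} in
Section~\ref{sec:bounds}, and Theorem~\ref{thm:degree} in
Section~\ref{sec:degree}.

\section{Radial maps and the two ends}\label{sec:radial}

Unless stated otherwise, $n\ge2$. All subharmonic functions below are
continuous. In any dimension, $\overline v(t)$ denotes the mean of $v$ over
the sphere of radius $t$ about the origin.

\subsection{Radial maps and sharpness}
The coordinates $\omega_j$ are eigenfunctions of the spherical Laplacian
$\Delta_S$ with eigenvalue $-(n-1)$. Hence $H(t)\omega$ is harmonic exactly when
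\begin{equation}\label{eq:ode}
 t^2H''+(n-1)tH'-(n-1)H=0,
\end{equation}
that is, when $H=\alpha t+\beta t^{1-n}$. Every solution can be written as
$H=H(r)\,a+H(1)\,b$, where
\begin{equation}\label{eq:ab}
 a(t)=\frac{r^{n-1}(t^{1-n}-t)}{1-r^n},\qquad
 b(t)=\frac{t-r^nt^{1-n}}{1-r^n}
\end{equation}
are positive on $(r,1)$.

The profiles \eqref{eq:Hpm} solve \eqref{eq:ode}. On $[r,1]$, the function
$H_+$ increases strictly from $R_+$ to $1$, and $H_-$ decreases strictly
from $1$ to $R_-$. Thus $H_\pm(t)Q\omega$ is a harmonic homeomorphism onto
$\A(R_\pm,1)$ for every $Q\in O(n)$. With $r=e^{-\tau}$, the inequality
$R_-<R_+$ reads $(n-1)\sinh\tau<\sinh((n-1)\tau)$, which holds for $n\ge3$.

\subsection{Behavior at the ends}
\begin{lemma}\label{lem:ends}
Let $h$ be a homeomorphism of $\A(r,1)$ onto $\A(R,1)$. Then $|h|$ tends
uniformly to constants $\rho_0$ and $\rho_1$ at the inner and outer boundary
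spheres, and $\{\rho_0,\rho_1\}=\{R,1\}$. Moreover, $w(t)\ge R$ for $r<t<1$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the set $\{R+\varepsilon\le|h|\le1-\varepsilon\}$
is compact, so it misses a collar of each boundary sphere. A collar is
connected, so either $|h|<R+\varepsilon$ on all of it or $|h|>1-\varepsilon$
on all of it. Collars of the same sphere overlap, so the alternative does not
depend on $\varepsilon$. Hence $|h|$ extends continuously to the closed
annulus, and on each boundary sphere it is constantly $R$ or constantly $1$.
Its range is compact and contains $(R,1)$, so both values occur.

For $x\in\Sph$, the curve $\lambda\mapsto h^{-1}(\lambda x)$, $R<\lambda<1$,
therefore approaches one boundary sphere as $\lambda\downarrow R$ and the
other as $\lambda\uparrow1$. It meets every sphere $|y|=t$, and at a meeting
point $x\cdot h=\lambda>R$. Thus $w(t)\ge R$.
\end{proof}

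The case $(\rho_0,\rho_1)=(1,R)$ is the one in which $h$ exchanges the ends.

\begin{lemma}\label{lem:vanish}
If $v\ge0$ is subharmonic on $\A(r,1)$ and $\overline v(t)\to0$ at both
ends, then $v=0$.
\end{lemma}

\begin{proof}
The function $\overline v(|y|)$ is the average of the rotations of $v$, so it
is subharmonic. It vanishes by the maximum principle, and then so does $v$.
\end{proof}

\section{The mean-width comparison}\label{sec:comparison}

\subsection{Spherical caps and two more dimensions}
For $p\in\Sph$ and $0<\theta<\pi$, let
$C(p,\theta)=\{\omega\in\Sph:\omega\cdot p>\cos\theta\}$. In polar
coordinates about $p$,
\[
 g(\theta):=\int_{C(p,\theta)}\omega\cdot p\dd\mu(\omega)
 =\kappa\sin^{n-1}\theta,
\]
where $\kappa>0$ depends only on $n$. Put
$\Ahat=\{Y\in\R^{n+2}:r<|Y|<1\}$ and fix a unit vector $e\in\R^{n+2}$. For
$Y\in\Ahat$, write $t=|Y|$, and let $\theta\in[0,\pi]$ be the angle between
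$Y$ and $e$. We call the line $\R e$ the axis.

\begin{lemma}\label{lem:lift}
Let $u$ be a harmonic function on $\A(r,1)$ with $\overline u=0$. For $Y$
off the axis, set
\[
 L_pu(Y)=\frac1{t\,g(\theta)}\int_{C(p,\theta)}u(t\omega)\dd\mu(\omega).
\]
Then $L_pu(Y)$ extends continuously to all $(p,Y)\in\Sph\times\Ahat$. The
extension is harmonic in $Y$, and
\begin{equation}\label{eq:lift}
 t\,L_pu(te)=u(tp),\qquad
 t\,\overline{L_pu}(t)=n\int u(t\omega)\,(\omega\cdot p)\dd\mu(\omega).
\end{equation}
\end{lemma}

\begin{proof}
The function $L_pu$ is the quotient of the averages of $u(t\omega)$ and
$t\,\omega\cdot p$ over the cap. As $\theta\to0$ it tends to $u(tp)/t$,
locally uniformly in $(t,p)$. Both integrands have mean zero on $\Sph$, so we
may replace the cap by its complement. The limit as $\theta\to\pi$ is
therefore $-u(-tp)/t$, again locally uniformly. This proves the continuity
and the first identity.

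Write $F=L_pu$ and $W(t,\theta)=\int_{C(p,\theta)}u(t\omega)\dd\mu(\omega)$.
Then $W_\theta/\sin^{n-2}\theta$ is a constant multiple of the average of
$u(t\,\cdot)$ over $\partial C(p,\theta)$, and the divergence theorem gives
\[
 \int_{C(p,\theta)}\Delta_Su\dd\mu
 =\sin^{n-2}\theta\;\partial_\theta\Bigl(\frac{W_\theta}{\sin^{n-2}\theta}\Bigr).
\]
Integrating $t^2u_{tt}+(n-1)tu_t+\Delta_Su=0$ over the cap, we get
\begin{equation}\label{eq:W}
 t^2W_{tt}+(n-1)tW_t+W_{\theta\theta}-(n-2)\cot\theta\,W_\theta=0.
\end{equation}
Substitute $W=tgF$, and use $g'=(n-1)g\cot\theta$ and
$g''-(n-2)g'\cot\theta=-(n-1)g$. The terms of order zero cancel, leaving
\[
 t^2F_{tt}+(n+1)tF_t+F_{\theta\theta}+n\cot\theta\,F_\theta=0.
\]
This is Laplace's equation for a function of $(t,\theta)$ in $\R^{n+2}$, so
$F$ is harmonic off the axis.

The axis is removable. Indeed, let $G$ be the harmonic function in a ball
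$B\Subset\Ahat$ that agrees with $F$ on $\partial B$, and let $d$ be the
distance to the axis. The function $d^{1-n}$ is harmonic off the axis and
tends to infinity on it. The maximum principle gives
$|F-G|\le\varepsilon d^{1-n}$ in $B$ for every $\varepsilon>0$, so $F=G$.

Finally, the mean over $|Y|=t$ has weight $\sin^n\theta$. Hence
$t\overline F(t)$ is a dimensional constant times
\[
 \int_0^\pi W\sin\theta\dd\theta
 =\int u(t\omega)(1+\omega\cdot p)\dd\mu(\omega)
 =\int u(t\omega)\,(\omega\cdot p)\dd\mu(\omega),
\]
by Fubini's theorem and $\overline u=0$. For $u(y)=y\cdot p$ we have $F=1$,
which shows that the constant is $n$.
\end{proof}

\begin{lemma}\label{lem:cap}
If $f:\Sph\to\R^n$ is continuous, $|f|\le\rho$, and $0<\theta<\pi$, then
\[
 \int\biggl(\max_{p\in\Sph}\int_{C(p,\theta)}x\cdot f(\omega)\dd\mu(\omega)
 \biggr)\dd\mu(x)\le\rho\,g(\theta).
\]
\end{lemma}

\begin{proof}
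Let $m=\mu(C(p,\theta))$ and $s=\rho\cos\theta$. For all $x$ and $p$,
\[
 \int_{C(p,\theta)}x\cdot f\dd\mu
 \le sm+\int\bigl(x\cdot f(\omega)-s\bigr)_+\dd\mu(\omega).
\]
The right side does not depend on $p$. Its integral in $x$ is
$sm+\int\varphi(|f|)\dd\mu$, where
$\varphi(\lambda)=\int(\lambda x_1-s)_+\dd\mu(x)$. Since $\varphi$ is even
and convex, $\varphi(|f|)\le\varphi(\rho)=\rho g(\theta)-sm$.
\end{proof}

\subsection{The maximum principle}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
\emph{Step 1: a subharmonic function.}
The map $\overline h(|y|)$ is an average of rotations of $h$, so it is
harmonic. Lemma~\ref{lem:lift} therefore applies to
$u_x(y)=x\cdot\bigl(h(y)-\overline h(|y|)\bigr)$ for each $x\in\Sph$. On
$\Ahat$, define
\[
 U_x=\max_{p\in\Sph}L_pu_x,\qquad U=\int U_x\dd\mu(x).
\]
Since $L_pu_x(Y)$ is linear in $x$ and continuous in $(p,Y)$, the maximum
$U_x(Y)$ is continuous in $(x,Y)$. Each $U_x$ is a maximum of harmonic
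functions, hence subharmonic. So is $U$.

The contribution of $\overline h$ to $L_pu_x$ is independent of $p$ and odd
in $x$, so it drops out of $U$. Thus \eqref{eq:lift} and Lemma~\ref{lem:cap} give
\begin{equation}\label{eq:U}
 t\,U(te)=w(t),\qquad t\,U(Y)\le\max_{|y|=t}|h(y)|,
\end{equation}
where the inequality extends to the axis by continuity. The function
\[
 P(Y)=\frac{H(t)}t-U(Y)=\alpha+\beta|Y|^{-n}-U(Y)
\]
is superharmonic on $\Ahat$. By \eqref{eq:boundary} and \eqref{eq:U}, its
lower limit at $\partial\Ahat$ is nonnegative. Hence either $P>0$ everywhere
or $P\equiv0$.

\medskip\noindent\emph{Step 2: the case $P>0$.}
Fix $t_0\in(r,1)$ and let $\delta=\min_{|Y|=t_0}P>0$. Comparison with radial
harmonic functions gives
\[
 P\ge\delta\,\frac{r^{-n}-t^{-n}}{r^{-n}-t_0^{-n}}\quad(r<t\le t_0),\qquad
 P\ge\delta\,\frac{t^{-n}-1}{t_0^{-n}-1}\quad(t_0\le t<1).
\]
Since $H(t)-w(t)=tP(te)$, this proves \eqref{eq:gap}.

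\medskip\noindent\emph{Step 3: the case $P\equiv0$.}
Now $U=H(t)/t$ is harmonic. On any ball, the deficit in the mean value
inequality for $U_x$ is nonnegative and continuous in $x$, and its integral
in $x$ is zero. So every $U_x$ is harmonic. Given $x$, choose $p$ such that
$U_x=L_pu_x$ at one point. The harmonic function $U_x-L_pu_x$ is nonnegative
and has a zero, so $U_x=L_pu_x$ on all of $\Ahat$.

Define the matrix
\[
 M(t)=n\int h(t\omega)\,\omega^T\dd\mu(\omega).
\]
The map $\omega\mapsto M(t)\omega$ is the $L^2(\mu)$ projection of
$h(t\,\cdot)$ onto the linear maps. For any matrix $M$, write
$\|M\|^2=\int|M\omega|^2\dd\mu=\frac1n\sum M_{ij}^2=\|M^T\|^2$.
The second identity in \eqref{eq:lift} gives
$t\,\overline{U_x}(t)=x\cdot M(t)p\le|M(t)^Tx|$. Integrating in $x$ and using
the Cauchy--Schwarz inequality, we find $H(t)\le\|M(t)\|$.

Testing $\Delta h=0$ against $\omega_j$ shows that $M(t)$ solves
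\eqref{eq:ode}. It therefore extends to $[r,1]$, and $M=aM(r)+bM(1)$. By
Bessel's inequality and \eqref{eq:boundary}, we have $\|M(r)\|\le\rho_0$ and
$\|M(1)\|\le\rho_1$. Hence
\[
 H\le\|aM(r)+bM(1)\|\le a\rho_0+b\rho_1=H\qquad\text{on }(r,1).
\]
Equality in the triangle inequality forces $M(r)=\rho_0Q$ and $M(1)=\rho_1Q$
for one matrix $Q$ with $\|Q\|=1$. Thus $M(t)=H(t)Q$, and
\[
 \int|h(t\omega)-H(t)Q\omega|^2\dd\mu(\omega)
 =\int|h(t\omega)|^2\dd\mu(\omega)-H(t)^2.
\]
By \eqref{eq:boundary}, this nonnegative quantity tends to zero at both ends.
The integrand on the left is subharmonic on $\A(r,1)$, so
Lemma~\ref{lem:vanish} gives $h(t\omega)=H(t)Q\omega$. Now
\eqref{eq:boundary} yields $|Q\omega|\le1$ on $\Sph$. As $\|Q\|=1$, we must
have $|Q\omega|=1$ on $\Sph$, that is, $Q\in O(n)$. For this map $w=H$.
\end{proof}

\section{The sharp bounds and critical rigidity}\label{sec:bounds}

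\begin{corollary}\label{cor:nitsche}
Let $h$ be as in Theorem~\ref{thm:comparison}, and suppose that $w\ge R$ on
$(r,1)$. If $(\rho_0,\rho_1)=(R,1)$, then $R\le R_+$. If
$(\rho_0,\rho_1)=(1,R)$, then $R\le R_-$. Equality implies
$h(t\omega)=H_+(t)Q\omega$ or $h(t\omega)=H_-(t)Q\omega$, respectively, with
$Q\in O(n)$.
\end{corollary}

\begin{proof}
In the first case $H=Ra+b$, and \eqref{eq:ab} gives
\[
 H'(r)=\frac n{1-r^n}\Bigl(1-\frac R{R_+}\Bigr).
\]
Since $H(t)\ge w(t)\ge R=H(r)$, we have $H'(r)\ge0$, so $R\le R_+$. If
$R=R_+$, then $H=H_+$ and $H'(r)=0$. This excludes \eqref{eq:gap}, which
would give $H'(r)\ge c(1-r)>0$. Hence $h(t\omega)=H_+(t)Q\omega$.

In the second case $H=a+Rb$, and
\[
 -H'(1)=\frac{nr^{n-1}}{1-r^n}\Bigl(1-\frac R{R_-}\Bigr).
\]
Here $H(t)\ge R=H(1)$, so $R\le R_-$. If $R=R_-$, then $H=H_-$ and
$H'(1)=0$, which again excludes \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bounds} and~\ref{thm:rigidity}]
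By Lemma~\ref{lem:ends}, the first case of Corollary~\ref{cor:nitsche}
applies if $h$ preserves the ends, and the second applies if it exchanges
them. Since $R_-<R_+$ for $n\ge3$, we have $R\le R_+$ in either case, and
$R=R_+$ is possible only in the first. The corollary gives the equality
cases, and the maps in Section~\ref{sec:radial} attain both bounds.
\end{proof}

\section{Maps of nonzero degree}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $k$ be the radial harmonic function on $\A(r,1)$ with boundary values
$\rho_0$ and $\rho_1$. Lemma~\ref{lem:vanish}, applied to $(|h|-k)_+$, gives
$|h|\le k$. So \eqref{eq:boundary} holds. By homotopy, $h/|h|$ has nonzero
degree on every sphere $|y|=t$, and thus maps it onto $\Sph$. Together with
$|h|\ge R$, this gives $w\ge R$, and Corollary~\ref{cor:nitsche} applies.
Conversely, the maps $H_\pm(t)Q\omega$ have degree $\det Q\ne0$ and satisfy
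the hypotheses with $R=R_\pm$.
\end{proof}

The planar bound of \cite[Corollary~6.1]{DLLM}, which settles
\cite[Conjecture~1.8]{IKO}, follows as well.

\begin{corollary}
Let $n=2$, and let $h:\A(r,1)\to\R^2$ be a harmonic map of nonzero winding
number with $0<R\le|h|\le1$. Then $R\le2\sqrt r/(1+r)$. Equality implies
$h(t\omega)=\frac{t+r/t}{1+r}\,Q\omega$ for some $Q\in O(2)$.
\end{corollary}

\begin{proof}
As above, $w\ge R$. Theorem~\ref{thm:comparison} with $\rho_0=\rho_1=1$ has
$H(t)=(t+r/t)/(1+r)$, so $R\le w(\sqrt r)\le H(\sqrt r)=2\sqrt r/(1+r)$.
Equality excludes \eqref{eq:gap}.
\end{proof}

\end{document}
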